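# ULTRAMETRIC MATRICES, HADAMARD MATRICES AND THE UNISTOCHASTIC SET: ALL N

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove, for every $N$, that every ultrametric bistochastic $N\times N$ matrix is unistochastic. These matrices fill a union of $(N-1)$-dimensional simplices in Birkhoff's polytope. In particular the segment from the centre of the polytope to any corner is unistochastic in every dimension. We also prove that the number of dephased complex Hadamard matrices of order $N$, counted with a suitable multiplicity, lies between $2^{(N-1)(N-2)/2}$ and $7^{3N^2}$. The proofs construct no unitary matrices. They show that certain Lagrangian submanifolds are forced to intersect.

## 1. Introduction

We begin with the terminology. An $N\times N$ matrix with non-negative entries is *bistochastic* if each row and each column sums to one. Such matrices form Birkhoff's polytope $\mathcal B_N$. Its corners are the permutation matrices, and its centre is the van der Waerden matrix $B_\star$, with all entries $1/N$. A matrix $B$ is *unistochastic* if

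$$B_{ij}=|U_{ij}|^2 \tag{1}$$

for some unitary $U$. These matrices form a compact set $\mathcal U_N$. If no entry vanishes, multiplying rows and columns by phases brings $U$ to a unique *dephased* form, with positive first row and column. The unitary matrices lying over $B_\star$ are the *complex Hadamard matrices*.

Bengtsson, Ericsson, Kuś, Tadej and Życzkowski [1] organized the subject around two questions:

**I.** Which bistochastic matrices are unistochastic?

**II.** How many unitary matrices lie over a given one?

The answers are known for $N=3$, and in part for $N=4$ [1, 2, 3]. For general $N$ one must satisfy $(N-1)^2$ conditions with exactly $(N-1)^2$ phases, and existence results have mostly rested on explicit constructions. We address both questions for all $N$ by a different method. Let us review the settings in which the results matter.

The first is the quantization of Markov chains, which requires a unistochastic transition matrix [4]. A natural class of chains consists of the hierarchical ones, where the states are grouped into nested clusters and a jump is less likely the more cluster boundaries it crosses. Their transition matrices are ultrametric [5]. We show that every such symmetric chain can be quantized.

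The second concerns the simplest hierarchical chains, the *rays* $(1-t)B_\star+tP$, where $P$ is a permutation matrix and $0\le t\le 1$. Rajchel, Gąsiorowski and Życzkowski [6] proved that the rays are unistochastic whenever a so-called robust Hadamard matrix of order $N$ exists. This covers even $N\le20$ and infinitely many other even orders, but they also showed that no such matrix exists in odd orders. We remove all restrictions on $N$.

The third is the classification of complex Hadamard matrices. It is known for $N\le5$ [7], and has recently been carried out for $N=6$ [8]. We show that, counted with multiplicity, there are $2^{\Theta(N^2)}$ of them. We know of no earlier lower bound of this order.

The fourth is symplectic topology, which supplies the tools. The non-displaceability of the Clifford torus [9, 10] gives a vector unbiased to any two bases [11, 12]; see also [13] for recent related work. Bondal and Zhdanovskiy [14] interpreted unbiased bases in terms of Lagrangian intersections. We use the theory of Entov and Polterovich [15] and of Fukaya, Oh, Ohta and Ono [16, 17, 18]. Building a group action into the ambient space is an idea in the spirit of [19, 20], and the Clifford algebra bound of section 4 is akin to one in [21]. The new ingredients are the manifold and the Lagrangian of section 3, and the link between critical points of a potential and ultrametric matrices.

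The paper is organized as follows. Section 2 describes the ultrametric part of Birkhoff's polytope. Section 3 proves that it is unistochastic, and section 4 counts the unitary matrices over $B_\star$. Section 5 states what has been achieved and what remains open. Appendix A lists the results quoted from Floer theory, and Appendices B and C prove two lemmas. Throughout, $N\ge2$.

## 2. Birkhoff's polytope: the ultrametric part

A bistochastic matrix is *ultrametric* if it is symmetric and

$$B_{ij}\ \ge\ \min(B_{ik},B_{kj})\qquad\text{for all } i,j,k. \tag{2}$$

The case $j=i$ says that $B_{ii}\ge B_{ik}$.

For a partition $\pi$ of $\{1,\dots,N\}$, let $E_\pi$ be the matrix that averages over its blocks. Thus $(E_\pi)_{ij}=1/|C|$ if $i$ and $j$ lie in the same block $C$, and $(E_\pi)_{ij}=0$ otherwise. The partition with one block gives $B_\star$, and the partition into singletons gives the identity. A *chain* is a sequence of partitions, each refining its predecessor.

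**Lemma 1.** *A bistochastic matrix is ultrametric if and only if it is a convex combination of the matrices $E_\pi$ along a chain.*

*Proof.* Let $B=\sum_s t_sE_{\pi_s}$ along a chain, and fix $i,j,k$. Let $S$ be the sum of $t_s/|C|$ over those $s$ for which $i,j,k$ lie in a common block $C$ of $\pi_s$. Then $B_{ij}\ge S$. As soon as there is no common block, $k$ is separated from $i$ or from $j$, and it stays separated. Hence $\min(B_{ik},B_{kj})=S$, which gives (2).

Conversely, let $B$ be ultrametric. By (2) the relation $B_{ij}>0$ is an equivalence relation, and it defines a partition $\pi$. Let $t>0$ be the largest number such that $B-tE_\pi$ has non-negative entries. If $t=1$, then $B=E_\pi$. Otherwise $(B-tE_\pi)/(1-t)$ is bistochastic and ultrametric, and its partition is strictly finer than $\pi$. Induction completes the proof. ∎

Every chain extends to a maximal chain $\pi_0,\dots,\pi_{N-1}$. Here $\pi_0$ has one block, and $\pi_r$ arises from $\pi_{r-1}$ by cutting one block into two parts $C_r$ and $C_r'$. So the ultrametric matrices form a union of $(N-1)$-dimensional simplices, each containing $B_\star$ and the identity. Combinatorially this is the familiar space of trees [22].

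Fix a maximal chain, and let $B=\sum_r t_rE_{\pi_r}$. Two indices $i\ne i'$ are separated at a unique step $r$, and then

$$B_{ii'}=b_r:=\sum_{s<r}\frac{t_s}{|\text{the block of }\pi_s\text{ containing }C_r|}. \tag{3}$$

Call $B$ *generic* if all $t_r$ are positive and $1,b_1,\dots,b_{N-1}$ are linearly independent over $\mathbb Q$. The map $(t_0,\dots,t_{N-2})\mapsto(b_1,\dots,b_{N-1})$ is linear, triangular and invertible, so generic matrices are dense in the simplex. A generic $B$ is positive definite, because the $E_\pi$ are orthogonal projections and $E_{\pi_{N-1}}$ is the identity. Moreover all $b_r$ are positive, and

$$b_s>b_r\qquad\text{if } s>r\text{ and } C_s\subset C_r\cup C_r'. \tag{4}$$

Ultrametric matrices will reach us as matrices of valuations. Let $\Lambda$ be the Novikov field of formal series $\sum_k c_kT^{\lambda_k}$, with $c_k\in\mathbb C$ and real exponents $\lambda_k\to+\infty$. Let $\operatorname{val}$ denote the lowest exponent that occurs. Given $y_1,\dots,y_{N-1}$, we write

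$$a_i=\sum_{r:\ i\in C_r}y_r . \tag{5}$$

**Lemma 2.** *Let $B$ be generic. Let $x_1,\dots,x_N,y_1,\dots,y_{N-1}\in\Lambda$, with $\operatorname{val}y_r=b_r$. If the matrix $B'_{ij}=\operatorname{val}(x_j-a_i)$ is bistochastic, then it is obtained from $B$ by permuting the columns.*

*Proof.* Suppose $i$ and $i'$ are separated at step $r$. Then $a_i-a_{i'}$ equals $\pm y_r$ plus terms $\pm y_s$ with $s$ as in (4). Therefore $\operatorname{val}(a_i-a_{i'})=b_r=B_{ii'}$.

Fix a column $j$, and let its largest entry be $m=B'_{\sigma j}$, where $\sigma=\sigma(j)$. Let $i\ne\sigma$. Applying the inequality $\operatorname{val}(u+v)\ge\min(\operatorname{val}u,\operatorname{val}v)$ twice gives

$$B'_{ij}\ge\min(m,B_{i\sigma}),\qquad B_{i\sigma}\ge\min(m,B'_{ij})=B'_{ij}.$$

Hence $B'_{ij}=\min(m,B_{i\sigma})$. The column sum condition now reads

$$m+\sum_{i\ne\sigma}\min(m,B_{i\sigma})=1 .$$

The left side increases strictly with $m$, and $m=B_{\sigma\sigma}$ is a solution. So column $j$ of $B'$ equals column $\sigma(j)$ of $B$.

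Let $n_i$ be the number of $j$ with $\sigma(j)=i$. The row sums of $B'$ give $Bn=(1,\dots,1)^T$. Since $B$ is bistochastic and invertible, every $n_i$ equals one. Thus $\sigma$ is a permutation. ∎

## 3. The unistochastic subset, all N

Our main result is the following.

**Theorem 1.** *For every $N$, every ultrametric bistochastic $N\times N$ matrix is unistochastic.*

The matrix $(1-t)B_\star+t\mathbb 1$ is ultrametric, and permuting columns preserves $\mathcal U_N$. This gives:

**Corollary.** *For every $N$, the segment from $B_\star$ to any permutation matrix is unistochastic.*

Consequently the equi-entangled bases of [6], which interpolate between a product basis and a maximally entangled basis, exist in all dimensions. Note also that each simplex of section 2 is closed under matrix multiplication. So if $B$ is ultrametric, all its powers and all the matrices $e^{t(B-\mathbb 1)}$ with $t\ge0$ are unistochastic.

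The idea of the proof is as follows. In the space of complex $N\times N$ matrices, both $U(N)$ and the torus $\{|z_{ij}|^2=B_{ij}\}$ are Lagrangian, and we must show that they meet. Regard each column as a point of $\mathbb{CP}^{N-1}$. For $B\ne B_\star$ the torus can then be displaced from itself, so the usual intersection theorems say nothing. However, both sets are also invariant under rephasing of the rows. We build this symmetry into a larger toric manifold, attaching one auxiliary factor to each cut $C_r$ of the hierarchy.

*Proof of Theorem 1.* Since $\mathcal U_N$ is closed, we may assume that $B$ is generic. For $r=1,\dots,N-1$ choose integers $k_r$ such that

$$k_rb_r>N,\qquad k_r\ge N^2+2,\qquad k_r\equiv|C_r|\,(N-|C_r|)\pmod 2 . \tag{6}$$

*The manifold.* Consider the vector space with coordinates $Z=(z_{ij})\in\mathbb C^{N\times N}$ and $p_r,q_r\in\mathbb C^{k_r}$. Normalize its standard symplectic form so that a coordinate disc $|w|^2\le A$ has area $A$. Let $K=U(1)^{3N-2}$, and write its basic characters additively as $x_j,y_r,y_r'$. Let $K$ act with the weights

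$$z_{ij}:\ x_j-a_i,\qquad p_{rs}:\ y_r,\qquad q_{rs}:\ y_r', \tag{7}$$

where $a_i$ is given by (5). Take the level set of the moment map defined by

$$\sum_i|z_{ij}|^2=1,\qquad \|p_r\|^2-\sum_{i\in C_r}\sum_j|z_{ij}|^2=k_rb_r-|C_r|,\qquad \|q_r\|^2=k_rb_r. \tag{8}$$

By (6), all columns of $Z$ and all $p_r$ and $q_r$ are non-zero on this set. Hence $K$ acts freely, and the quotient $X$ is a compact symplectic toric manifold.

Conversely, (8) has a solution supported on any choice of one coordinate from each column, each $p_r$ and each $q_r$. So as a complex manifold, $X$ is the quotient by $K_{\mathbb C}$ of the set where all these vectors are non-zero. It is a bundle over a product of projective spaces, with fibre $(\mathbb{CP}^{N-1})^N$.

*The Lagrangian.* The set

$$\tilde L=\{\,Z\text{ unitary},\quad \|p_r\|^2=k_rb_r,\quad q_r=e^{i\alpha_r}\bar p_r\text{ for some real }\alpha_r\,\} \tag{9}$$

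is $K$-invariant and satisfies (8). Put $L=\tilde L/K\subset X$. In Appendix B we prove:

**Lemma 3.** *The manifold $X$ is Fano, and every non-constant holomorphic sphere in it has Chern number at least $2$. The set $L$ is a closed, connected, spin Lagrangian submanifold with no cohomology in odd degrees. Every non-constant holomorphic disc with boundary on $L$ has Maslov index at least $4$.*

*The potential.* The potential $W$ of $X$, described in Appendix A, has one variable in $\Lambda^*$ for each coordinate. It is the sum of these variables, subject to one monomial constraint for each equation in (8). By the method of Lagrange multipliers, at a critical point each variable equals the corresponding weight in (7), with $x_j,y_r,y_r'$ now elements of $\Lambda$. The constraints become

$$\prod_i(x_j-a_i)=T,\qquad 
y_r^{k_r}\prod_{i\in C_r}\prod_j(x_j-a_i)^{-1}=T^{k_rb_r-|C_r|},\qquad (y_r')^{k_r}=T^{k_rb_r}. \tag{10}$$

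This description of the critical locus holds at the level of defining equations. So a critical point is non-degenerate exactly when the Jacobian of (10) is invertible there. In Appendix C we prove:

**Lemma 4.** *The Jacobian of the system (10) is invertible at every solution.*

*The intersection.* By Lemma 3 and Fact 1 of Appendix A, the Floer cohomology $HF(L)$ is the homology of an odd differential on $H^*(L;\Lambda)$. This differential vanishes, since there are no odd classes. So the unit of $HF(L)$ is non-zero.

By Lemma 4 and Fact 2, the unit of $QH(X)$ is a sum of idempotents $e$, each the unit of a field factor. The map $i^*:QH(X)\to HF(L)$ sends unit to unit, so $i^*(e)\ne0$ for at least one of them. By Fact 1, $L$ is $e$-superheavy. By Fact 2, so is the torus

$$|z_{ij}|^2=\operatorname{val}(x_j-a_i),\qquad |p_{rs}|^2=\operatorname{val}y_r,\qquad |q_{rs}|^2=\operatorname{val}y_r', \tag{11}$$

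where $(x,y,y')$ is the solution of (10) that belongs to $e$. Hence this torus meets $L$.

At a common point we have $\|p_r\|^2=k_rb_r$, which forces $\operatorname{val}y_r=b_r$. At that point $Z$ is unitary, so the matrix $\operatorname{val}(x_j-a_i)$ is unistochastic. By Lemma 2 it is $B$ with its columns permuted. ∎

## 4. The van der Waerden matrix

At $B_\star$ no auxiliary factors are needed, and the intersections can be counted. Let $X_0=(\mathbb{CP}^{N-1})^N$, with each line of area one. Let $L_0\subset X_0$ be the set of $N$-tuples of mutually orthogonal lines. Let $T_0$ be the product of the Clifford tori, given by $|z_{ij}|^2=1/N$. The points of $L_0\cap T_0$ are the complex Hadamard matrices modulo phases of the columns.

**Lemma 5.** *Let $\psi$ be a Hamiltonian diffeomorphism of $X_0$ such that $\psi(T_0)$ is transverse to $L_0$. Then the two sets have at least $2^{N(N-1)/2}$ points in common.*

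*Proof.* The set $L_0=U(N)/U(1)^N$ is Lagrangian, being the reduction of $U(N)$. It is the flag manifold, so it is simply connected and spin. As $X_0$ is monotone, so is $L_0$. It has no odd cohomology, and hence $HF(L_0)\ne0$.

By Fact 3 there is a local system $\xi$ on $T_0$ for which $HF(L_0,(T_0,\xi))$ is a non-zero module over the Clifford algebra of the Hessian of the potential at $\xi$. For one factor $\mathbb{CP}^{N-1}$ the potential is

$$w_1+\dots+w_{N-1}+\frac1{w_1\cdots w_{N-1}}.$$

Its critical points are $w_1=\dots=w_{N-1}=\zeta$ with $\zeta^N=1$. In logarithmic coordinates the Hessian there is $\zeta(\delta_{kl}+1)$, which is invertible.

The Clifford algebra therefore has $N(N-1)$ generators and a non-degenerate form. Since $N(N-1)$ is even, it is a full matrix algebra of size $2^{N(N-1)/2}$. Every non-zero module has at least this dimension, and Fact 3 turns this into a bound on the number of intersection points. ∎

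**Theorem 2.** *Let $\mathcal E_1,\dots,\mathcal E_N$ be any orthonormal bases of $\mathbb C^N$. There is an orthonormal basis $u_1,\dots,u_N$ such that, for each $j$, the vector $u_j$ is unbiased to $\mathcal E_j$. For almost all choices of the $\mathcal E_j$ there are at least $2^{N(N-1)/2}$ such ordered bases, counted up to phases.*

*Proof.* The solutions are the points of $L_0\cap gT_0$ for a suitable $g\in U(N)^N$, and $g$ acts as a Hamiltonian diffeomorphism. An empty intersection would be transverse, contradicting Lemma 5. The group acts transitively on $X_0$, so Sard's theorem makes the intersection transverse for almost all $g$. ∎

Hadamard matrices arise when all the bases coincide. This choice is not generic, so we need multiplicities. Write $\phi_{ij}=\arg U_{ij}$. Let $f$ be a smooth function on the torus of these phases, invariant under rephasing of rows and columns, with all $|\partial f/\partial\phi_{ij}|<1/N$. Consider the equations

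$$|U_{ij}|^2=\frac1N+\frac{\partial f}{\partial\phi_{ij}} \tag{12}$$

for a dephased unitary $U$. Call $f$ *regular* if, at each solution, no non-zero tangent vector to the manifold of dephased unitaries satisfies the linearized equations.

For $f=0$ the solutions form the set $\mathcal H_N$ of dephased Hadamard matrices. It is compact and semialgebraic, so it has finitely many connected components. As $f\to0$ in the $C^1$ norm, all solutions approach $\mathcal H_N$. Define the *multiplicity* $m(Y)$ of a component $Y$ as the lower limit of the number of solutions near $Y$, as $f\to0$ through regular functions. For example, a Hadamard matrix of defect zero [23] has multiplicity one.

**Theorem 3.** *For every $N$,*

$$2^{(N-1)(N-2)/2}\ \le\ \sum_Y m(Y)\ \le\ 7^{3N^2},$$

*where the sum runs over the connected components of $\mathcal H_N$.*

*Proof.* We start with the upper bound, which also shows that regular functions exist. On dephased matrices take

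$$f=\sum_{i,j\ge2}(\alpha_{ij}\cos\phi_{ij}+\beta_{ij}\sin\phi_{ij}),$$

and extend it by rephasing invariance. The equations (12) with $i,j\ge2$ imply the others, and their derivative with respect to $(\alpha,\beta)$ is surjective. By Sard's theorem, $f$ is regular for almost all small $(\alpha,\beta)$.

Write $U_{ij}=\rho_{ij}(c_{ij}+is_{ij})$ with $\rho_{ij}>0$ and $c_{ij}^2+s_{ij}^2=1$. The solutions are then isolated points of a real variety defined by equations of degree at most $4$ in $3N^2$ unknowns. By Milnor's theorem [24] there are at most $4\cdot7^{3N^2-1}$ of them.

For the lower bound, let $f$ be regular with $n(f)$ solutions. For small $\epsilon>0$ put

$$g=f+\epsilon h,\qquad h=\sum_{i\ge2}\cos(\phi_{i1}-\phi_{11}).$$

This function is invariant under rephasing of columns. The torus

$$T_g=\{\,|z_{ij}|^2=1/N+\partial g/\partial\phi_{ij}\,\}\subset X_0$$

is the graph of an exact one-form over $T_0$ in action–angle coordinates. It is therefore a Hamiltonian image of $T_0$.

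At a point of $L_0\cap T_g$ the rows of $Z$ have norm one. Since $\sum_j\partial f/\partial\phi_{ij}=0$, this forces $\sin(\phi_{i1}-\phi_{11})=0$ for all $i\ge2$. Then $dh=0$, and the equations reduce to (12). So $L_0\cap T_g$ consists of the solutions of (12) with arbitrary signs attached to rows $2,\dots,N$. It has $2^{N-1}n(f)$ points.

For a common tangent vector, the linearized row conditions give $\delta(\phi_{i1}-\phi_{11})=0$. The vector thus solves the linearization of (12) among dephased matrices, and it vanishes by regularity. So the intersection is transverse, and Lemma 5 gives

$$n(f)\ \ge\ 2^{N(N-1)/2-(N-1)}=2^{(N-1)(N-2)/2}. \tag{13}$$

Finally, distinct components $Y$ occupy disjoint compact subsets of the torus of dephased phases. Choose cutoff functions $\chi_Y$ with disjoint supports, each equal to one near $Y$. Choose small regular functions $f_Y$ with exactly $m(Y)$ solutions near $Y$. If they are small enough, then $f=\sum_Y\chi_Yf_Y$ is regular and has exactly $\sum_Ym(Y)$ solutions. Now apply (13). ∎

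The lower bound is attained for $N=2$ and $N=3$, where there are one and two dephased Hadamard matrices respectively. Permutations of rows and columns account for a factor of at most $N!^2=2^{o(N^2)}$. The growth rate $2^{\Theta(N^2)}$ therefore persists when equivalent components are identified.

## 5. Conclusions

Theorem 1 answers question **I** on the whole ultrametric part of Birkhoff's polytope, in every dimension, and it settles the problem of the rays. Theorem 3 answers question **II** at the centre of the polytope, up to the constant in the exponent and with multiplicities taken into account.

The results have two limitations. First, the set covered by Theorem 1 has dimension $N-1$. We have not determined the relative volume of $\mathcal U_N$, nor decided for which $N$ it contains a ball around $B_\star$. The argument of section 4 needs a single-valued function $f$, whereas a fixed displacement of $B_\star$ corresponds to a function linear in the phases. The absence of a ball for $N=4$, proved in [1], shows that this difference is essential.

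Second, Theorem 3 does not say how the multiplicity is distributed. It shows that either $\mathcal H_N$ has $2^{\Omega(N^2)}$ inequivalent components, or some component has multiplicity $2^{\Omega(N^2)}$. It would be interesting to prove the first alternative.

## Appendix A: Results from Floer theory

Let $X$ be a closed symplectic manifold, with quantum cohomology $QH(X)$ over $\Lambda$. To the unit $e$ of a field factor of $QH(X)$ one associates a functional $\zeta_e$ on continuous functions [15, 17]. A closed set $S$ is *$e$-superheavy* if

$$\min_SH\le\zeta_e(H)\le\max_SH\qquad\text{for all } H.$$

Two $e$-superheavy sets must intersect. Otherwise a function equal to $0$ on one and to $1$ on the other would give a contradiction.

**Fact 1** ([16]; [17, Theorem 1.6]). *Let $L\subset X$ be a closed connected spin Lagrangian. Suppose that, for some compatible almost complex structure, all non-constant holomorphic discs on $L$ have Maslov index at least $4$, and all non-constant holomorphic spheres have Chern number at least $2$. Then the Floer cohomology $HF(L)$ is defined. It is a unital ring, and it is the homology of an odd differential on $H^*(L;\Lambda)$. There is a linear map $i^*:QH(X)\to HF(L)$ sending unit to unit. If $e$ is the unit of a field factor and $i^*(e)\ne0$, then $L$ is $e$-superheavy.*

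In the language of [17], this is the case of zero bulk deformation and zero bounding cochain. The obstruction $\mathfrak m_0$ vanishes because it is a sum of differential forms of degree $2-\mu$, and every non-constant stable disc has Maslov index $\mu\ge4$.

Now let $X$ be a Fano toric manifold, obtained by symplectic reduction of $\mathbb C^m$ at a level $\tau$. Let the coordinates $w_\alpha$ have weights $Q_\alpha$, and suppose that each defines a facet. The *potential* of $X$ is the function

$$W=\sum_\alpha\mathsf w_\alpha\qquad\text{on the torus}\qquad\Big\{\mathsf w\in(\Lambda^*)^m:\ \prod_\alpha\mathsf w_\alpha^{Q_\alpha}=T^{\tau}\Big\},$$

where the constraint is read componentwise.

**Fact 2** ([18]; [17, §§20–21]). *If all critical points of $W$ are non-degenerate, then $QH(X)$ is a product of copies of $\Lambda$. The unit $e$ of each factor corresponds to a critical point $\mathsf w$, and the torus $\{|w_\alpha|^2=\operatorname{val}\mathsf w_\alpha\}\subset X$ is $e$-superheavy.*

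The last fact belongs to monotone Floer theory. Here the coefficients are complex and $T=1$.

**Fact 3** ([25, Corollary 1.3.1]; [26, 27]). *Let $X_0$ be a monotone toric manifold with monotone fibre $T_0$. Let $L_0$ be a closed connected spin monotone Lagrangian. Then $HF(L_0)$ is the homology of an odd differential on $H^*(L_0;\mathbb C)$. If it is non-zero, then $HF(L_0,(T_0,\xi))\ne0$ for some rank one local system $\xi$. Such a $\xi$ is a critical point of $W$. The space $HF(L_0,(T_0,\xi))$ is a unital module over the Floer cohomology ring of $(T_0,\xi)$, which is the Clifford algebra of the Hessian of $W$ at $\xi$. Its dimension is at most the number of points in which $L_0$ meets any transverse Hamiltonian image of $T_0$.*

The non-vanishing statement holds because the objects $(T_0,\xi)$ split-generate the monotone Fukaya category [25].

## Appendix B: The Lagrangian

Here we prove Lemma 3. We identify characters of $K$ with classes in $H^2(X)$, so that the divisor of a coordinate has the class of its weight. Summing the weights (7), and reading off the level from (8), we get

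$$c_1=N\sum_jx_j+\sum_r(k_r-N|C_r|)\,y_r+\sum_rk_ry_r', \tag{14}$$

$$[\omega]=\sum_jx_j+\sum_r(k_rb_r-|C_r|)\,y_r+\sum_rk_rb_r\,y_r'. \tag{15}$$

*Spheres.* On an irreducible complex curve in $X$, some coordinate of each $p_r$, each $q_r$ and each column of $Z$ is not identically zero. So $y_r$ and $y_r'$ have non-negative degree. Also $\deg x_j\ge\deg a_i\ge0$ for some $i$. By (15) these degrees are not all zero. By (6) every coefficient in (14) is at least $2$. Hence $c_1$ has degree at least $2$ on every such curve. On a toric manifold this implies that $c_1$ is ample, so $X$ is Fano.

*The Lagrangian property.* The set $\tilde L$ is a submanifold of half the real dimension of the ambient vector space. Up to a constant factor, a primitive of the symplectic form is $\operatorname{Im}\sum\bar w\,dw$, summed over all coordinates. On $\tilde L$ it restricts to

$$d\arg\det Z+\sum_rk_rb_r\,d\alpha_r ,$$

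which is closed. So $\tilde L$ is Lagrangian, and so is its reduction $L$.

*Topology.* Using the circles $y_r'$ to set $\alpha_r=0$, we obtain

$$L=\Big(U(N)\times\prod_rS^{2k_r-1}\Big)\Big/\,U(1)^{2N-1}.$$

This is a bundle over $\prod_r\mathbb{CP}^{k_r-1}$ whose fibre is the flag manifold. Base and fibre are simply connected and have only even cohomology. The same therefore holds for $L$.

Trivialize the tangent bundle of $U(N)$ by $dZ\,Z^{-1}$. In this trivialization the torus acts on $\mathfrak u(N)$ by conjugation, and its non-trivial weights are among $\pm(a_i-a_{i'})$. Each sphere contributes stably $k_r$ complex lines of weight $y_r$. So, up to trivial real summands, $TL$ is a sum of complex line bundles, and

$$w_2(L)\equiv\sum_{i<i'}(a_i-a_{i'})+\sum_rk_ry_r\equiv\sum_r\big(|C_r|(N-|C_r|)+k_r\big)y_r\pmod 2 .$$

This vanishes by (6), so $L$ is spin.

*Discs.* The divisors

$$D_0=\{\det Z=0\},\qquad D_r=\Big\{\sum_sp_{rs}q_{rs}=0\Big\}$$

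are disjoint from $L$. Their classes are $\sum_jx_j-\sum_r|C_r|y_r$ and $y_r+y_r'$ respectively. Thus (14) and (15) say that

$$c_1=N[D_0]+\sum_rk_r[D_r],\qquad [\omega]=[D_0]+\sum_rk_rb_r[D_r].$$

Since $H_1(L)=0$, every class in $H_2(X,L)$ comes from $H_2(X)$. A disc with boundary on $L$, with intersection numbers $d_0$ and $d_r$ against these divisors, therefore has

$$\text{Maslov index}=2\Big(Nd_0+\sum_rk_rd_r\Big),\qquad \text{area}=d_0+\sum_rk_rb_rd_r .$$

A holomorphic disc on $L$ is not contained in any of the divisors, so $d_0,d_r\ge0$. If it is non-constant, its area is positive and one of these numbers is non-zero. Its Maslov index is then at least $2N\ge4$. ∎

## Appendix C: A system of equations

Here we prove Lemma 4. The equations for the $y_r'$ decouple and have simple roots, so only the first two groups in (10) matter. Put

$$P(t)=\prod_i(t-a_i),\qquad T_r=T^{k_rb_r-|C_r|}.$$

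Since $B$ is generic, the exponents of $T,T_1,\dots,T_{N-1}$ are linearly independent over $\mathbb Q$. These $N$ elements of $\Lambda$ are therefore algebraically independent over $\mathbb C$.

Let $(x,y)$ be a solution, and let $F\subset\Lambda$ be the field that its coordinates generate over $\mathbb C$. By (10), $F$ contains $T$ and all the $T_r$, so its transcendence degree is at least $N$. On the other hand $P(x_j)=T$, so $F$ is algebraic over $\mathbb C(y_1,\dots,y_{N-1},T)$. It follows that:

1. The elements $y_1,\dots,y_{N-1},T$ are algebraically independent.
2. The field $F$ is algebraic over $\mathbb C(T,T_1,\dots,T_{N-1})$.

Moreover $P'(x_j)\ne0$ for every $j$. Otherwise $x_j$, and hence $T=P(x_j)$, would be algebraic over $\mathbb C(y_1,\dots,y_{N-1})$, contrary to point 1.

Let $(\dot x,\dot y)$ be a vector with entries in $F$ that lies in the kernel of the Jacobian. By point 1 there is a $\mathbb C$-derivation $\delta$ of $F$ with $\delta y_r=\dot y_r$ and $\delta T=0$. Applying $\delta$ to $P(x_j)=T$ shows that $\delta x_j$ satisfies the same linear equation as $\dot x_j$. Since $P'(x_j)\ne0$, we get $\delta x_j=\dot x_j$.

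Applying $\delta$ to the second group of equations in (10) now gives $\delta T_r=0$ for all $r$. By point 2, $\delta$ vanishes on all of $F$. Hence $\dot x=0$ and $\dot y=0$, and the Jacobian is invertible. ∎

## References

[1] I. Bengtsson, Å. Ericsson, M. Kuś, W. Tadej and K. Życzkowski, Commun. Math. Phys. **259** (2005) 307.

[2] Y.-H. Au-Yeung and Y.-T. Poon, Linear Algebra Appl. **27** (1979) 69.

[3] G. Auberson, A. Martin and G. Mennessier, Commun. Math. Phys. **140** (1991) 523.

[4] P. Pakoński, K. Życzkowski and M. Kuś, J. Phys. A **34** (2001) 9303.

[5] S. Martínez, G. Michon and J. San Martín, SIAM J. Matrix Anal. Appl. **15** (1994) 98.

[6] G. Rajchel, A. Gąsiorowski and K. Życzkowski, *Robust Hadamard matrices, unistochastic rays in Birkhoff polytope and equi-entangled bases in composite spaces*, arXiv:1804.10715.

[7] U. Haagerup, in *Operator Algebras and Quantum Field Theory (Rome, 1996)*, International Press (1997).

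[8] M. Cárdenes Wuttig and J. Tindall, *A complete classification of complex Hadamard matrices of order six*, arXiv:2608.18053.

[9] P. Biran, M. Entov and L. Polterovich, Commun. Contemp. Math. **6** (2004) 793.

[10] C.-H. Cho, Int. Math. Res. Not. (2004) 1803.

[11] M. Idel and M. M. Wolf, *Sinkhorn normal form for unitary matrices*, arXiv:1408.5728.

[12] O. Andersson and I. Bengtsson, *Clifford tori and unbiased vectors*, arXiv:1506.09062.

[13] K. Fallon and J. W. Iverson, *Conference signals: applications, existence, and constructions*, arXiv:2610.09169.

[14] A. Bondal and I. Zhdanovskiy, Adv. Stud. Pure Math. **83** (2019) 1.

[15] M. Entov and L. Polterovich, Compos. Math. **145** (2009) 773.

[16] K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, *Lagrangian Intersection Floer Theory: Anomaly and Obstruction*, AMS/IP (2009).

[17] K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, *Spectral invariants with bulk, quasi-morphisms and Lagrangian Floer theory*, Mem. Amer. Math. Soc. **260** (2019); arXiv:1105.5123.

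[18] K. Fukaya, Y.-G. Oh, H. Ohta and K. Ono, Duke Math. J. **151** (2010) 23.

[19] G. Wilson and C. Woodward, Canad. J. Math. **65** (2013) 467.

[20] C. Teleman, *Gauge theory and mirror symmetry*, Proc. ICM Seoul (2014).

[21] G. Alston and L. Amorim, Int. Math. Res. Not. (2012) 2751.

[22] F. Ardila and C. Klivans, J. Combin. Theory Ser. B **96** (2006) 38.

[23] W. Tadej and K. Życzkowski, Linear Algebra Appl. **429** (2008) 447.

[24] J. Milnor, Proc. Amer. Math. Soc. **15** (1964) 275.

[25] J. D. Evans and Y. Lekili, J. Amer. Math. Soc. **32** (2019) 119; arXiv:1507.05842.

[26] C.-H. Cho, Commun. Math. Phys. **260** (2005) 613.

[27] N. Sheridan, Publ. Math. IHÉS **123** (2016) 165.
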